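\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\zero}{{\bar 0}}
\newcommand{\iso}{\mathsf{iso}}
\newcommand{\niso}{\mathsf{n}\text{-}\mathsf{iso}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ang}[1]{\langle #1\rangle}

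\begin{document}
\title{Canonical Bases for Quantum Supergroups of Basic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple systems of basic Lie superalgebras for which the positive half of the quantum supergroup has a canonical basis, that is, a bar-invariant almost orthogonal basis of its integral form. This happens exactly when the nonzero inner products of distinct simple roots all have the same sign. The new cases are simple systems of $\osp(m|2)$, $\osp(3|2n)$, $\gl(m|2)$, $D(2|1;\af)$, $F(3|1)$ and $G(3)$. For the remaining standard simple systems, of types $\gl(m|n)$ and $\osp(m|2n)$, we construct a bar-invariant integral basis which involves no PBW ordering and extends the canonical bases of the Levi subalgebras. All these bases descend to parabolic Verma modules. In particular, the conjecture of Clark, Hill and Wang on Kac modules of $\osp(2|2n)$ holds.
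\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $U_q$ be the positive half of the quantum supergroup attached to a simple system $\Pi$ of a basic Lie superalgebra \cite{Ya}. Let $U_\A$ be its subalgebra over $\A=\Z[q,q^{-1}]$ generated by the divided powers of the Chevalley generators $e_i$. By a \emph{canonical basis} we mean a bar-invariant $\A$-basis of $U_\A$ which is almost orthogonal for the standard bilinear form. For Lie algebras these properties characterize the basis of Lusztig and Kashiwara \cite{Lu,Ka} up to signs.

Clark, Hill and Wang \cite[Theorem 7.8]{CHW} obtained canonical bases for the standard simple systems of $\gl(m|1)$, $\osp(1|2n)$ and $\osp(2|2n)$. Their method needs a PBW basis spanning $U_\A$, and their PBW basis fails to do so already for $\osp(3|2)$ \cite[Example 7.5]{CHW}. They conjectured that the canonical basis descends to the Kac modules and polynomial modules of $\gl(m|1)$, and to the Kac modules of $\osp(2|2n)$. The $\gl(m|1)$ conjecture was proved by Du and Gu \cite{DG} for polynomial modules, and by Clark \cite{Cl} in full.

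For general $\gl(m|n)$, bar-invariant bases were obtained from PBW bases in \cite{CHW,DG}. They depend on the ordering of the roots, and they do not extend the canonical bases of both Levi subalgebras $\gl(m|1)$ and $\gl(1|n)$. The reason is that one of these is almost orthogonal at $q=0$ and the other at $q=\infty$. Clark \cite[\S2.2]{Cl} raised the problem of gluing the two. Crystal bases of $U_q$ in general linear and orthosymplectic types have since been constructed by Jang, Kwon and Uruno \cite{JKU1,JKU2}. Integral forms built from divided powers of all root vectors are studied in \cite{AV,FTWY}.

\subsection{}
Call $\Pi$ \emph{unmixed} if the nonzero numbers $(\af_i,\af_j)$ with $i\ne j$ all have the same sign, and \emph{mixed} otherwise. Our first result decides the existence question for every simple system.

\begin{thmA}
The algebra $U_q$ has a canonical basis if and only if $\Pi$ is unmixed. In that case it has a canonical basis $\B$ such that each of the ideals $e_i^rU_q$ and $U_qe_i^r$ is spanned by a subset of $\B$. If $\Pi$ has no non-isotropic odd root, the canonical basis is unique up to signs.
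\end{thmA}

The unmixed simple systems are listed in Table~1. Theorem~A implies the $\osp(2|2n)$ conjecture (Corollary~\ref{C:Kac}). We also prove positivity of the structure constants for $\gl(m|1)$ and $\osp(2m|2)$.

The standard simple systems not covered by Theorem~A belong to $\gl(m|n)$ or to $\osp(m|2n)$ with $m\geq 3$. They have one odd node $0$. Let $J_+$ and $J_-$ be the sets of even nodes of positive and of negative norm, where $J_-$ is the diagram of $\gl(n)$. We show that almost orthogonality is restored once $J_-$ is factored out.

\begin{thmB}
For these standard simple systems, $N=U_q/\sum_{j\in J_-}U_qe_j$ has a bar-invariant integral basis, unique up to signs, which is almost orthonormal for a rescaling of the bilinear form. It lifts, without further choices, to a bar-invariant $\A$-basis $\B$ of $U_\A$. The basis $\B$ restricts to canonical bases for the subdiagrams $J_+\cup\{0\}$ and $J_-\cup\{0\}$, and it descends to all parabolic Verma modules for the even Levi subalgebra.
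\end{thmB}

For $\gl(m|n)$ this solves the gluing problem. The basis descends to all Kac modules, and also to the simple polynomial modules labelled by partitions with at most $m$ parts. We show that for $n\ge2$ no basis descends to all simple polynomial modules. For simple systems which are mixed and non-standard we prove only the nonexistence statement of Theorem~A.

\subsection{}
We do not use PBW bases to construct $\B$. Instead we describe $U_q$ through tensor powers of a module over an even Levi subalgebra, modulo the kernel of a quantum symmetrizer. This description goes back to Rosso \cite{Ro}, and parabolic factorizations also underlie \cite{JKU1,JKU2}. The tensor powers carry Lusztig's canonical bases. In the unmixed case the braiding becomes, up to sign, a partial permutation of these bases at $q=0$, and the symmetrizer can then be evaluated there.

In the mixed standard case the braiding has poles at $q=0$. We use a Hecke algebra to identify the weight spaces of $N$ with quotients of weight spaces of an ordinary half quantum group. This is in the spirit of super duality \cite{CW}, which Kwon \cite{Kw} applied to crystal bases. Two further ideas are borrowed. Non-isotropic odd roots are handled by the twistor of \cite{CFLW}. Positivity uses the realization of tensor products by means of a larger quantum group, as in \cite{FL,FH}.

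\subsection{}
Section~\ref{S:prelim} fixes notation, and Section~\ref{S:model} sets up the tensor model. Theorem~A is proved in Section~\ref{S:unmixed} and Theorem~B in Section~\ref{S:standard}. Section~\ref{S:gl} treats the polynomial modules of $\gl(m|n)$ and shows that two natural strengthenings of Theorem~B are false.

\section{Quantum Supergroups and Almost Orthogonal Bases}\label{S:prelim}

In this section we recall the algebra $U_q$ and record some formal consequences of almost orthonormality.

\subsection{Root Data}
We follow \cite[\S2]{CHW}. The simple roots $\af_i$ are indexed by $\I=\I_\zero\sqcup\I_\iso\sqcup\I_\niso$, the sets of even, isotropic, and non-isotropic odd nodes. The parity is $p$, and $(\cdot,\cdot)$ is the integral symmetric form on the root lattice $Q$. For $i\notin\I_\iso$ and $j\neq i$ we have $2(\af_i,\af_j)/(\af_i,\af_i)\in\Z_{\le0}$.

Changing the sign of the form amounts to replacing $q$ by $q^{-1}$. An unmixed system will therefore be normalized so that
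\begin{equation}\label{E:signs}
(\af_i,\af_j)\le0\quad(i\ne j),\qquad(\af_i,\af_i)\ge0 .
\end{equation}
These are the sign conditions on a Borcherds--Cartan matrix. Inspection of the simple systems, written as $\epsilon\delta$-sequences in the classical types \cite{CW}, gives the following list up to isomorphism. The proofs below do not proceed case by case through it.

\begin{center}
\medskip
Table 1: Unmixed simple systems containing an odd root

\medskip
\begin{tabular}{|l|l|}\hline
$\gl(m|1)$, $\osp(1|2n)$, $\osp(2|2n)$ & standard (the cases of \cite{CHW})\\\hline
$\gl(m|2)$ & $\delta\epsilon\cdots\epsilon\delta$\\
$\osp(m|2)$ & $\delta\epsilon\cdots\epsilon$ (standard for $m\geq3$)\\
$\osp(3|2n)$ & $\epsilon\delta\cdots\delta$\\
$F(3|1)$, $G(3)$ & standard\\
$D(2|1;\af)$ & two even nodes, with norms of equal sign\\\hline
\end{tabular}
\medskip
\end{center}

\subsection{The Algebra $U_q$}
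Let $\F$ be the free $\Q(q)$-algebra on $e_i$ $(i\in\I)$, graded by $|e_i|=\af_i$. Put $\chi_{ij}=(-1)^{p(i)p(j)}q^{-(\af_i,\af_j)}$. Define operators $e_i'$ and a symmetric bilinear form on $\F$ by
\begin{equation}\label{E:boson}
e_i'(1)=0,\quad e_i'(e_jx)=\delta_{ij}x+\chi_{ij}e_je_i'(x),\qquad(1,1)=1,\quad(e_ix,y)=(x,e_i'y).
\end{equation}
Then $U_q$ is the quotient of $\F$ by the radical. The anti-automorphism $\tau$ fixing the $e_i$ preserves the form.

For $i\notin\I_\iso$ put $q_i=q^{(\af_i,\af_i)/2}$, $\pi_i=(-1)^{p(i)}$ and
\[
[r]_i=\frac{(\pi_iq_i)^r-q_i^{-r}}{\pi_iq_i-q_i^{-1}},\qquad e_i^{(r)}=e_i^r/[r]_i!.
\]
For $i\in\I_\iso$ we have $e_i^2=0$ in $U_q$, and we use $e_i^{(r)}$ only for $r\le1$. The divided powers generate the $\A$-subalgebras $\F_\A\subset\F$ and $U_\A\subset U_q$.

The bar involution is the ring automorphism of $U_q$ fixing the $e_i$, with $\bar q=q^{-1}$. The exception is type $B$ with $\I_\niso\neq\emptyset$, where $\bar q=-q^{-1}$. This exception is made in \cite{CHW} for $\osp(1|2n)$. It is needed for $\osp(3|2n)$ as well, since otherwise $e_i^{(2)}$ is not bar-invariant for $i\in\I_\niso$.

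All bases in this paper are homogeneous. A \textbf{canonical basis} is a bar-invariant $\A$-basis $\B$ of $U_\A$ such that, for some $\varepsilon\in\{1,-1\}$,
\begin{equation}\label{E:ao}
(b,b')\in\pm\delta_{bb'}+q^\varepsilon\Z[[q^\varepsilon]]\qquad(b,b'\in\B).
\end{equation}
This is the definition of \cite[\S7.2]{CHW}, with the inner products expanded as power series and with no reference to a PBW basis. If $\varepsilon=1$ and all signs are $+$, we call $\B$ \textbf{almost orthonormal}.

A basis is \textbf{adapted} to a subspace $Y$ if $Y$ is spanned by a subset of it. A basis adapted to several subspaces is adapted to their sum. If it is adapted to $Y$, the remaining elements map to a basis of the quotient by $Y$, and we say that it \textbf{descends} to this quotient.

When speaking of modules we identify $U_q$ with the negative half. Suppose $\ang{\lambda,\af_j^\vee}\in\Z_{\ge0}$ for all $j\in\I_\zero$. The \textbf{parabolic Verma module} $K(\lambda)$ is induced from the simple module of highest weight $\lambda$ over the Levi subalgebra attached to $\I_\zero$. Thus
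\begin{equation}\label{E:Kac}
K(\lambda)=U_q\Big/\sum_{j\in\I_\zero}U_qe_j^{\ang{\lambda,\af_j^\vee}+1}.
\end{equation}
For the standard simple systems of $\gl(m|n)$ and $\osp(2|2n)$ these are the Kac modules.

The definition of $U_q$ also applies to any symmetrizable Cartan datum with all nodes even. It then gives Lusztig's algebra $\ff$ with $v=q^{-1}$, and the form differs from his by a factor in $1+q\Z[[q]]$ in each degree. We use the following from \cite[Chapter 14]{Lu}.
\begin{enumerate}
\item[(L1)] Lusztig's canonical basis of $\ff$ is a bar-invariant almost orthonormal $\A$-basis. It is adapted to all $e_i^r\ff$ and $\ff e_i^r$, and it descends to the integrable simple highest weight modules. If all $(\af_i,\af_i)=2$, its structure constants lie in $\Z_{\geq0}[q,q^{-1}]$.
\end{enumerate}

\subsection{Almost Orthonormal Bases}
In this subsection $\bar q=q^{-1}$. The arguments follow \cite[\S\S14.2--14.3]{Lu}.

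\begin{lem}\label{L:ao}
Let $X$ be a finite-dimensional $\Q(q)$-space with a bar involution, a symmetric form, and a bar-invariant almost orthonormal basis $B$.
\begin{enumerate}
\item If $x\in\A B$ is bar-invariant and $(x,x)\in\pm1+q\Z[[q]]$, then $x\in\pm B$.
\item If $B$ is adapted to $Y$, then $X=Y\oplus Y^\perp$, and the image of $B\setminus Y$ in $X/Y\cong Y^\perp$ is almost orthonormal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $q^s$ is the lowest power occurring in the coefficients of $x$, then $(x,x)$ begins with a positive multiple of $q^{2s}$. Hence $s=0$. By bar-invariance the coefficients are integers, and their squares sum to $1$.

(2) The Gram matrix of $B$ is congruent to the identity modulo $q\Z[[q]]$. Hence so are its block for $Y$ and the Schur complement of that block.
\end{proof}

\begin{lem}\label{L:adapted}
Assume \eqref{E:signs} and $\I_\niso=\emptyset$. Let $\B$ be an almost orthonormal canonical basis of $U_q$. Then $\B$ is adapted to all $e_i^rU_q$ and $U_qe_i^r$. Moreover, each $b\in\B$ in $e_i^rU_q\setminus e_i^{r+1}U_q$ is congruent modulo $e_i^{r+1}U_q$ to $\pm e_i^{(r)}b'$ for some $b'\in\B$.
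\end{lem}

\begin{proof}
We treat $e_i^rU_q$ in degree $\nu$, by induction on $\nu$ and downward induction on $r\ge1$. So $\B$ is adapted to $Y=e_i^{r+1}U_q$ in degree $\nu$, and to $e_iU_q$ in degree $\nu-r\af_i$. Let $b'\in\B\setminus e_iU_q$ have degree $\nu-r\af_i$, and let $x$ be its projection to $(e_iU_q)^\perp=\ker e_i'$. By \eqref{E:boson}, $e_i^{(r)}x$ is the projection of $e_i^{(r)}b'$ to $Y^\perp$, and its norm is
\[
(e_i^{(r)},e_i^{(r)})(x,x)\in1+q\Z[[q]].
\]
By Lemma~\ref{L:ao}, $e_i^{(r)}b'$ is congruent modulo $Y$ to an element of $\pm\B$. These elements span $e_i^rU_q/Y$ in degree $\nu$, which completes the induction. Finally, Lemma~\ref{L:ao}(1) gives $\tau(\B)\subset\pm\B$, so $\B$ is adapted to $U_qe_i^r$.
\end{proof}

\section{A Tensor Model for $U_q$}\label{S:model}

In this section $\I_\niso=\emptyset$, and the datum is either of basic type or an even symmetrizable Cartan datum. We fix a subset $J\subset\I_\zero$ of finite type on which $(\af_j,\af_j)$ has constant sign.

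\subsection{Based Modules}
Let $\ff_J\subset U_q$ be the subalgebra generated by the $e_j$ with $j\in J$. It has Lusztig's integral form $\ff_{J,\A}$ and canonical basis $\B_J$. Let $\UU=\ang{E_j,F_j,K_j^{\pm1}\mid j\in J}$ be the quantum group of \cite{Lu} with $v_j=q_j^{-1}$, so that
\begin{gather*}
[E_j,F_{j'}]=\delta_{jj'}\frac{K_j-K_j^{-1}}{q_j^{-1}-q_j},\\
\Delta E_j=E_j\ot1+K_j\ot E_j,\qquad\Delta F_j=F_j\ot K_j^{-1}+1\ot F_j .
\end{gather*}
Our $\UU$-modules are $Q$-graded, with $F_j$ of degree $\af_j$ and $K_jx=q^{(\af_j,|x|)}x$. The weight of $x$ is thus $-|x|$. We regard $\ff_J$ as the Verma module of highest weight $0$.

For $i\notin J$, let $M_i$ be the simple module with highest weight vector $\eta_i$ of degree $\af_i$. It is finite-dimensional. Put
\[
M=\bigoplus_{i\notin J}M_i,\qquad T=\bigoplus_{k\ge0}M^{\ot k}.
\]
Each $M_i$ has a bar involution $\psi$ fixing $\eta_i$. It also has a nondegenerate symmetric form with $\ang{\eta_i,\eta_i}=1$ and
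\begin{equation}\label{E:contra}
\ang{F_jx,y}=\ang{x,q_j^{-1}K_j^{-1}E_jy}.
\end{equation}
We extend the form to $T$ by orthogonal sums and tensor products. Then \eqref{E:contra} holds on $T$. We need three more facts from \cite{Lu}.
\begin{enumerate}
\item[(L2)] \cite[24.1.6, 27.3.1, 27.3.6]{Lu} The quasi-$R$-matrix is a sum $\Theta=\sum_\beta\Theta_\beta$, where $\Theta_0=1\ot1$ and $\Theta_\beta\in\UU^-_\A\ot\UU^+_\A$ has bidegree $(\beta,-\beta)$. The rule $\psi=\Theta\circ(\psi\ot\psi)$ defines bar involutions on tensor products. They commute with $E_j,F_j$ and do not depend on the bracketing.
\item[(L3)] \cite[19.3.3, 27.1.7, 27.3.2, 27.3.6]{Lu} Suppose $(\af_j,\af_j)>0$ on $J$. The canonical basis of $M_i$ is almost orthonormal. A tensor product of based modules has a canonical basis, independent of the bracketing. It consists of the $\psi$-invariant elements congruent to pure tensors of basis elements modulo the $q\Z[q]$-span of such tensors. The canonical basis of $M_i\ot M_{i'}$ contains that of the simple submodule $\UU(\eta_i\ot\eta_{i'})$.
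\item[(L4)] \cite[32.1.5, 32.2.4]{Lu} Let $c\colon M_i\ot M_{i'}\to M_{i'}\ot M_i$ be $\Theta^{-1}$ followed by
\[
x\ot y\mapsto(-1)^{p(i)p(i')}q^{-(|x|,|y|)}y\ot x.
\]
Then $c$ is a $\UU$-isomorphism, and it satisfies the braid relation on $M^{\ot3}$.
\end{enumerate}
In particular,
\begin{equation}\label{E:c}
c(x\ot\eta_{i'})=(-1)^{p(i)p(i')}q^{-(|x|,\af_{i'})}\eta_{i'}\ot x\qquad(x\in M_i).
\end{equation}

\begin{lem}\label{L:selfadj}
The operator $c$ on $M\ot M$ is self-adjoint.
\end{lem}

\begin{proof}
The terms of $c(x\ot y)$ coming from $\Theta^{-1}-1$ have second factor in $\sum_jF_jM$, so they are orthogonal to every $z\ot\eta_i$. Hence the adjoint $c^*$ also satisfies \eqref{E:c}. Both $c$ and $c^*$ are $\UU$-linear, and the vectors $z\ot\eta_i$ generate $M\ot M$.
\end{proof}

\subsection{The Model}
Let $c_a$ be $c$ acting on factors $a,a+1$ of $M^{\ot k}$, and define $c_w$ for $w\in S_k$ by reduced expressions. The \textbf{symmetrizer} $\Sym$ acts on $M^{\ot k}$ as
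\[
\Sym_k=\sum_{w\in S_k}c_w=(\Sym_{k-1}\ot1)R_k,\qquad R_k=1+c_{k-1}+c_{k-1}c_{k-2}+\dots+c_{k-1}\cdots c_1 .
\]
Since $1+c_a$ is a right factor of $\Sym_k$, we have
\begin{equation}\label{E:ker}
\ker(1+c_a)\subset\ker\Sym .
\end{equation}
Put $N=T/\ker\Sym$. Let $T_\A$ be the $\A$-subalgebra of the tensor algebra $T$ generated by the spaces $\UU_\A^-\eta_i^{(r)}$, where $\eta_i^{(r)}=\eta_i^{\ot r}/[r]_i!$, and $r\leq1$ if $i$ is isotropic. It is stable under $\UU_\A^\pm$. Let $N_\A$ be its image in $N$.

Define operators on $\ff_J\ot T$ by
\[
L_j(x\ot t)=e_jx\ot K_j^{-1}t+x\ot F_jt\quad(j\in J),\qquad L_i(x\ot t)=x\ot t\ot\eta_i\quad(i\notin J).
\]
Put $\kappa_j=(1-q_j^2)^{-1}$ for $j\in J$ and $\kappa_i=1$ for $i\notin J$. Let $(\cdot,\cdot)_J$ be the form $(\cdot,\cdot)$ multiplied by $\prod_i\kappa_i^{\nu_i}$ in degree $\sum_i\nu_i\af_i$.

\begin{prp}\label{P:model}
There is a graded isomorphism $U_q\cong\ff_J\ot N$, sending $1$ to $1\ot1$, with the following properties.
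\begin{enumerate}
\item Left multiplication by $e_i$ is $L_i$. Right multiplication by $\ff_J$ is right multiplication on the first factor.
\item $(x\ot t,x'\ot t')_J=(x,x')_J\ang{t,\Sym t'}$.
\item $U_\A=\ff_{J,\A}\ot N_\A$.
\item The bar involution is $x\ot t\mapsto\Theta(\bar x\ot\psi t)$.
\end{enumerate}
\end{prp}

\begin{proof}
Define $\Phi\colon\F\to\ff_J\ot T$ by $\Phi(e_{i_1}\cdots e_{i_r})=L_{i_1}\cdots L_{i_r}(1\ot1)$. We first show that
\begin{equation}\label{E:onto}
\Phi(\F_\A)=\ff_{J,\A}\ot T_\A.
\end{equation}
The operator $L_j$ is the action of $F_j$ on the tensor product, so the left side lies in the right. Conversely, let $X$ be a graded $\UU_\A^-$-submodule of $\ff_J\ot T$, and let $y\in T$ be homogeneous with $X\ot y\subset\Phi(\F_\A)$. For $x\in X$,
\[
F_j^{(s)}(x\ot y)\in x\ot F_j^{(s)}y+\sum_{s'<s}X\ot F_j^{(s')}y .
\]
By induction, $X\ot\UU_\A^-y\subset\Phi(\F_\A)$. If $X\subset\Phi(\F_\A)$, this applies to $y=\eta_i^{(r)}$. Starting from $X=\ff_{J,\A}\ot1$ and iterating gives \eqref{E:onto}.

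Let $\{\cdot,\cdot\}$ be the form on $\ff_J\ot T$ given by the right side of (2). Write $\eta_i^*=\ang{\eta_i,\cdot}$, and put
\[
D_j=\kappa_je_j'\ot K_j^{-1}+1\ot q_j^{-1}K_j^{-1}E_j\quad(j\in J),\qquad D_i=1\ot(1^{\ot(k-1)}\ot\eta_i^*)R_k\quad(i\notin J),
\]
with $D_i=0$ for $k=0$. Then $\{L_iu,u'\}=\{u,D_iu'\}$ for all $i\in\I$. For $i\in J$ this follows from \eqref{E:contra} and the $\UU$-linearity of $\Sym$. For $i\notin J$ it follows from the factorization of $\Sym_k$. We claim that
\begin{equation}\label{E:DL}
D_iL_{i'}-\chi_{ii'}L_{i'}D_i=\kappa_i\delta_{ii'}.
\end{equation}
There are four cases.
\begin{itemize}
\item If $i,i'\in J$, the cross terms cancel, and the left side is
\[
\delta_{ii'}\kappa_i\ot K_i^{-2}+1\ot q_i^{-1}K_i^{-1}[E_i,F_{i'}]=\kappa_i\delta_{ii'}.
\]
\item If $i\in J$ and $i'\notin J$, use $E_i\eta_{i'}=0$ and $K_i^{-1}\eta_{i'}=\chi_{ii'}\eta_{i'}$.
\item If $i\notin J$ and $i'\in J$, use that $R_k$ is $\UU$-linear, $\eta_i^*F_{i'}=0$ and $\eta_i^*K_{i'}^{-1}=\chi_{ii'}\eta_i^*$.
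\item If $i,i'\notin J$, use $R_{k+1}=1+c_k(R_k\ot1)$ and \eqref{E:c}.
\end{itemize}
Comparing \eqref{E:DL} with \eqref{E:boson} gives $D_i\Phi=\kappa_i\Phi e_i'$, and hence $\{\Phi x,\Phi y\}=(x,y)_J$. The map $\Phi$ is onto, and the radical of $\{\cdot,\cdot\}$ is $\ff_J\ot\ker\Sym$. So $\Phi$ induces an isomorphism satisfying (2) and (3). It satisfies (1) because the $L_i$ commute with right multiplication on $\ff_J$.

The map in (4) fixes $1\ot1$, and it commutes with $L_j$ for $j\in J$ by (L2). It commutes with $L_i$ for $i\notin J$ because $\psi(t\ot\eta_i)=\psi t\ot\eta_i$, and $u(t\ot\eta_i)=ut\ot\eta_i$ for $u\in\UU^+$. This proves (4).
\end{proof}

In particular $N=U_q/\sum_{j\in J}U_qe_j$, with induced integral form $N_\A$ and induced bar involution $\psi$. The orthogonal complement of $\sum_{j\in J}U_qe_j$ is $1\ot N$. We give $N$ the form $\ang{t,\Sym t'}$, which is the restriction of $(\cdot,\cdot)_J$ to this complement.

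\begin{lem}\label{L:lift}
Let $\B(N)$ be a bar-invariant $\A$-basis of $N_\A$, and let $\varepsilon=\pm1$. For $b\in\B_J$ and $t\in\B(N)$ there is a unique bar-invariant element
\[
b\diamond t\in b\ot t+\sum_{b'\in\B_J,\ t'\in\B(N)}q^\varepsilon\Z[q^\varepsilon]\,b'\ot t' .
\]
These elements form an $\A$-basis of $U_\A$. It is adapted to every bar-stable subspace to which $\B_J\ot\B(N)$ is adapted. The same construction applies to $\ff_J\ot T$.
\end{lem}

\begin{proof}
By (L2) and Proposition~\ref{P:model}, $\overline{b\ot t}-b\ot t$ is an $\A$-combination of tensors $b'\ot t'$ of the same total degree with $|b'|>|b|$. So Lusztig's lemma \cite[24.2.1]{Lu} applies in each degree. It also applies within a subspace as in the statement, and uniqueness gives the adaptedness.
\end{proof}

We call this basis the \textbf{$q^\varepsilon$-lift} of $\B(N)$.

\section{Canonical Bases for Unmixed Simple Systems}\label{S:unmixed}

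In this section we prove Theorem~A and derive two consequences.

\subsection{Necessity}
Let $\B$ be a canonical basis, and let $i\ne j$ with $(\af_i,\af_j)\neq0$. In degree $\af_i+\af_j$, the monomials $e_ie_j$ and $e_je_i$ form a bar-invariant $\A$-basis of $U_\A$, with Gram determinant $1-q^{-2(\af_i,\af_j)}$. The determinant of the transition matrix to $\B$ is a bar-invariant unit of $\A$, so it is $\pm1$. Thus \eqref{E:ao} gives
\[
1-q^{-2(\af_i,\af_j)}\in\pm1+q^\varepsilon\Z[[q^\varepsilon]].
\]
This forces $\varepsilon(\af_i,\af_j)<0$. Hence $\Pi$ is unmixed, and $\varepsilon$ is determined by the datum when $|\I|>1$.

\subsection{The Braiding at $q=0$}
Until \S\ref{SS:twist} we assume \eqref{E:signs} and $\I_\niso=\emptyset$, and we take $J=\I_\zero$. Let $\B_k$ be the canonical basis of $M^{\ot k}$. It is almost orthonormal, and $\bigsqcup_k\B_k$ is an $\A$-basis of $T_\A$. Each $b\in\B_k$ lies in some $M_{i_1}\ot\cdots\ot M_{i_k}$, and we call $(i_1,\dots,i_k)$ its \textbf{color word}.

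Let $\A_0\subset\Q(q)$ be the local ring at $q=0$, and let $\mathcal L_k=\A_0\B_k=\mathcal L_1^{\ot k}$. As in the proof of Lemma~\ref{L:ao}(1),
\begin{equation}\label{E:lattice}
x\in\mathcal L_k\iff\ang{x,x}\in\A_0,\qquad x\in q\mathcal L_k\iff\ang{x,x}\in q\A_0 .
\end{equation}
Nonzero norms have positive leading coefficient at $q=0$. Hence every orthogonal projection preserves $\mathcal L_k$.

Let
\[
P=\bigoplus_{(\af_i,\af_{i'})=0}\UU(\eta_i\ot\eta_{i'})\subset M\ot M,
\]
where the sum is over ordered pairs in $\I_\iso$ and includes the pairs $i=i'$. For such a pair, $-c$ sends $\eta_i\ot\eta_{i'}$ to $\eta_{i'}\ot\eta_i$. So $-c$ restricts to an involution of $P$ which permutes its canonical basis. It is the identity on the summands with $i=i'$.

By (L3), $\B_k$ contains the canonical basis of $P_a=M^{\ot(a-1)}\ot P\ot M^{\ot(k-a-1)}$. Therefore $s_a=-c_a|_{P_a}$ is an involution permuting $\B_k\cap P_a$. It fixes $b\in\B_k\cap P_a$ exactly when the colors of $b$ in positions $a$ and $a+1$ are equal.

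\begin{lem}\label{L:c0}
The operator $c_a$ preserves $\mathcal L_k$. For $b\in\B_k$ we have, modulo $q\mathcal L_k$,
\[
c_ab\equiv\begin{cases}-s_ab&\text{if }b\in P_a,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
By (L3) it suffices to treat $k=2$. Put $\xi=\af_i+\af_{i'}$, and consider an isotypic component of $M_i\ot M_{i'}$ whose highest weight vectors have degree $\xi+\beta$, with $\beta=\sum_{j\in J}\beta_j\af_j$. By Drinfeld's formula for the square of the braiding in terms of the Casimir element \cite[\S5]{Dr}, $c^2$ acts on this component by $q^e$, where
\[
e=-2(\af_i,\af_{i'})+\sum_{j\in J}\beta_j\big((\af_j,\af_j)-(\af_j,\xi)-(\af_j,\xi+\beta)\big).
\]
The weights $-\xi$ and $-\xi-\beta$ are dominant. So $e>0$ unless $\beta=0$ and $(\af_i,\af_{i'})=0$, that is, unless the component lies in $P$.

For $x$ in the component, Lemma~\ref{L:selfadj} gives $\ang{cx,cx}=q^e\ang{x,x}$. The components are mutually orthogonal. Hence \eqref{E:lattice} shows that $c$ preserves $\mathcal L_2$ and maps $\mathcal L_2\cap P^\perp$ into $q\mathcal L_2$. If $b\in\B_2\setminus P$, its projection to $P$ lies in $q\mathcal L_2$ by almost orthonormality, so $cb\in q\mathcal L_2$.
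\end{proof}

\subsection{Existence and Uniqueness}\label{SS:exist}
Consider the equivalence relation on $\B_k$ generated by $b\sim s_ab$ for $b\in P_a$. Call a class \textbf{good} if none of its elements is fixed by any $s_a$.

\begin{prp}\label{P:good}
Choose one element from each good class, for all $k\geq0$. Their images form a bar-invariant almost orthonormal $\A$-basis $\B(N)$ of $N_\A$.
\end{prp}

\begin{proof}
For $b\in\B_k\cap P_a$ we have $(1+c_a)(b+s_ab)=0$. So $b=-s_ab$ in $N$, by \eqref{E:ker}. The elements of a class therefore agree in $N$ up to sign, and they vanish if the class is not good. Hence the chosen elements span $N_\A$.

By Lemma~\ref{L:c0}, $\ang{b',\Sym b}\in\A_0$ for $b,b'\in\B_k$, and this vanishes at $q=0$ unless $b\sim b'$. Let $b$ lie in a good class, and suppose that $\ang{b,c_wb}$ does not vanish at $q=0$. Then $c_wb\equiv\pm b$. Apply a reduced expression of $w$ to $b$ one factor at a time. Since the class is good, each step exchanges two different colors. So $w$ preserves the relative order of the positions of each color. It also fixes the color word of $b$, and therefore $w=1$. Thus $\ang{b,\Sym b}\in1+q\A_0$.

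Finally, $(\cdot,\cdot)_J$ takes values in $\Z((q))$ on $U_\A$, since the $[r]_i$ and the $1-q_j^2$ are units in that ring. So the chosen elements are almost orthonormal, and in particular linearly independent.
\end{proof}

Let $\B$ be the $q$-lift of $\B(N)$. By (L1) and Proposition~\ref{P:model}(2) it is almost orthonormal for $(\cdot,\cdot)_J$. Since $\kappa_j\in1+q\Z[[q]]$, the same holds for $(\cdot,\cdot)$. So $\B$ is a canonical basis, and Lemma~\ref{L:adapted} shows that it is adapted to all $e_i^rU_q$ and $U_qe_i^r$.

If $|\I|>1$, every other canonical basis has $\varepsilon=1$, and so lies in $\pm\B$ by Lemma~\ref{L:ao}(1). In rank one uniqueness is clear. This proves Theorem~A when $\I_\niso=\emptyset$.

\subsection{Non-isotropic Odd Roots}\label{SS:twist}
Non-isotropic odd simple roots occur only in type $B$ and in one simple system of $G(3)$. The latter is mixed, since its two non-isotropic simple roots have norms of opposite signs. So let $\Pi$ be of type $B$, satisfying \eqref{E:signs}, with $\I_\niso=\{o\}$. All $(\af_i,\af_j)$ are even, $(\af_o,\af_o)=2$, and the even nodes have norm $4$. We use the substitution of \cite{CFLW}.

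Let $U^\circ$ be the algebra over $\Q(u)$ defined by the same form, with $o$ declared even. Let $\B^\circ$ be its canonical basis from \S\ref{SS:exist}. Put $\iota=\sqrt{-1}$ and $u=\iota q$. Then $\chi^\circ_{ij}=t_{ij}\chi_{ij}$, where $t_{ij}=t_{ji}=\pm1$ and $t_{ii}=1$. Order $\I$, and for a word $\mathbf i=(i_1,\dots,i_r)$ put
\[
e_{\mathbf i}=e_{i_1}\cdots e_{i_r},\qquad t(\mathbf i)=\prod_{a<b,\ i_a>i_b}t_{i_ai_b}.
\]
By \eqref{E:boson}, $(e_{\mathbf i},e_{\mathbf j})$ is the sum, over permutations carrying $\mathbf i$ to $\mathbf j$, of the product of the $\chi$'s over the inversions. Hence $(e_{\mathbf i},e_{\mathbf j})^\circ=t(\mathbf i)t(\mathbf j)(e_{\mathbf i},e_{\mathbf j})$.

So $e_{\mathbf i}\mapsto t(\mathbf i)e_{\mathbf i}$ identifies $U^\circ$ with $U_q$ isometrically, after $\iota$ is adjoined to both. It matches the ideals generated by $e_i^r$ on either side. It matches the $\A[\iota]$-forms, because the quantum integers agree up to powers of $\iota$. It matches the $\iota$-linear bar involutions, because $u\mapsto u^{-1}$ means $q\mapsto-q^{-1}$.

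It remains to descend to $\Q(q)$. The conjugation $\iota\mapsto-\iota$ that fixes $U_q$ restricts to the automorphism $\sigma$ of $U^\circ$ with $\sigma(u)=-u$ and $\sigma(e_i)=e_i$. This automorphism preserves the integral form, commutes with the bar involution, and satisfies $(\sigma x,\sigma y)^\circ=\sigma((x,y)^\circ)$. By Lemma~\ref{L:ao}(1), $\sigma(\B^\circ)\subset\pm\B^\circ$.

For $b\in\B^\circ$ of nonzero degree, Lemma~\ref{L:adapted} gives $i$, $r\ge1$ and $b'\in\B^\circ$ with $b\equiv\pm e_i^{(r)}b'\not\equiv0$ modulo $e_i^{r+1}U^\circ$. By induction on the degree, $\sigma(b)\equiv\pm b$, and so $\sigma(b)=\pm b$. Thus one of $b$ and $\iota b$ lies in $U_\A$. These elements form a canonical basis of $U_q$ adapted to all $e_i^rU_q$ and $U_qe_i^r$. This completes the proof of Theorem~A. \qed

\subsection{Kac Modules and Positivity}

\begin{cor}\label{C:Kac}
For unmixed $\Pi$, the basis $\B$ descends to every $K(\lambda)$. In particular, the canonical basis of \cite{CHW} for $\osp(2|2n)$ descends to every Kac module.
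\end{cor}

\begin{proof}
The first claim follows from \eqref{E:Kac} and Theorem~A. For $\osp(2|2n)$ we have $\I_\niso=\emptyset$, so the basis of \cite{CHW} equals $\B$ up to signs.
\end{proof}

The next result extends an observation made for $\gl(2|1)$ in \cite[Remark 8.3]{CHW}.

\begin{prp}
For the standard simple systems of $\gl(m|1)$ and $\osp(2m|2)$, $m\geq2$, the signs of the canonical basis can be chosen so that its structure constants lie in $\Z_{\ge0}[q,q^{-1}]$.
\end{prp}

\begin{proof}
There is a single odd node $0$, so all classes are singletons and $\B_k$ is adapted to $\ker\Sym$. Hence the $q$-lift of $\B_k$ in $\ff_J\ot M^{\ot k}$ maps to $\B\cup\{0\}$, and each element of $\B$ arises exactly once as $k$ varies.

Form an even Cartan datum by replacing $0$ with sufficiently many mutually orthogonal nodes $0_1,0_2,\dots$ of norm $2$, each joined to $J$ as $0$ is. Let $\ff'$ be its algebra and $\B'$ Lusztig's basis. Put
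\[
X_k=\ff_Je_{0_k}\ff_J\cdots\ff_Je_{0_1}\ff_J\subset\ff'.
\]
Proposition~\ref{P:model} for $\ff'$ identifies $X_k$ with $\ff_J\ot M_{0_1}\ot\cdots\ot M_{0_k}=\ff_J\ot M^{\ot k}$. The form on it is the tensor product form, since only $w=1$ preserves the color word. By Lemma~\ref{L:ao}(1), the $q$-lift of $\B_k$ lies in $\pm\B'$.

So the map $X_k\to U_q$ which replaces each $e_{0_a}$ by $e_0$ sends $\B'\cap X_k$ into $\pm\B\cup\{0\}$. Choose the signs of $\B$ accordingly. To multiply the images of $x\in X_l$ and $y\in X_k$, relabel $0_a$ as $0_{a+k}$ in $x$, multiply in $\ff'$, and map the result from $X_{k+l}$ to $U_q$. Positivity now follows from (L1).
\end{proof}

\section{Bases for the Standard Simple Systems}\label{S:standard}

In this section $\Pi$ is the standard simple system of $\gl(m|n)$, or of $\osp(m|2n)$ with $m\ge3$. We prove Theorem~B by comparing $U_q$ with an ordinary half quantum group.

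\subsection{The Companion Datum}
Write $\I=J_-\sqcup\{0\}\sqcup J_+$, where $0$ is isotropic and $J_-=\{\bar1,\dots,\overline{n-1}\}$ is orthogonal to $J_+$. Let $d=2$ in type $B$ and $d=1$ otherwise. The nonzero inner products involving $J_-$ are
\[
(\af_{\bar a},\af_{\bar a})=-2d,\qquad(\af_0,\af_{\bar1})=(\af_{\bar a},\af_{\overline{a+1}})=d .
\]
For $j\in J_+$ we have $(\af_j,\af_j)>0$ and $(\af_0,\af_j)\in\{0,-d\}$.

We apply Section~\ref{S:model} with $J=J_-$. Then $W=M_0$ is the vector representation, with orthonormal basis $w_1=\eta_0$, $w_{a+1}=F_{\bar a}w_a$. For $j\in J_+$ the module $M_j$ is trivial. Recording the color word separately, we obtain
\[
T=\bigoplus_{k\geq0}W^{\ot k}\ot\F_k,
\]
where $\F_k$ is spanned by the words in $\{0\}\cup J_+$ with exactly $k$ letters $0$. For a composition $\mu=(\mu_1,\dots,\mu_n)$ of $k$, let $X_\mu\subset W^{\ot k}$ be the span of the rearrangements of
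\[
x_\mu=w_n^{\ot\mu_n}\ot\cdots\ot w_1^{\ot\mu_1}.
\]
Let $N_\mu$ be the image of $X_\mu\ot\F_k$ in $N$. It is a sum of weight spaces, and $N=\bigoplus_\mu N_\mu$. For $k=0$ we get Lusztig's algebra $\ff_{J_+}$.

Fix $k\ge1$. The \textbf{companion datum} has nodes $\{\bar1,\dots,\overline{k-1}\}\sqcup\{0\}\sqcup J_+$, all even. The inner products involving $J_+$ are as before, and the other nonzero ones are
\[
(\af_0,\af_0)=(\af_{\bar a},\af_{\bar a})=2d,\qquad(\af_0,\af_{\bar1})=(\af_{\bar a},\af_{\overline{a+1}})=-d .
\]
This is the Cartan datum of $\gl(m+k)$ or $\so(m+2k)$. We apply Section~\ref{S:model} to it with $J=\{\bar1,\dots,\overline{k-1}\}$, and mark the resulting objects by a tilde. Let $\wt U^1\subset\wt U_q$ be the sum of the weight spaces with degrees in
\[
k\af_0+(k-1)\af_{\bar1}+\dots+\af_{\overline{k-1}}+\sum_{j\in J_+}\Z\af_j .
\]
Put $Z(\mu)=\{1,\dots,k-1\}\setminus\{\mu_1,\mu_1+\mu_2,\dots\}$ and
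\[
Y_\mu=\wt U^1\cap\Big(\sum_{a=1}^{k-1}\wt U_qe_{\bar a}+\sum_{a\in Z(\mu)}e_{\bar a}\wt U_q\Big).
\]
By (L1), Lusztig's basis is adapted to $Y_\mu$. We give $\wt U^1/Y_\mu$ the form of $Y_\mu^\perp$.

\subsection{A Comparison Isomorphism}

\begin{prp}\label{P:dual}
There is an isomorphism $\wt U^1/Y_\mu\cong N_\mu$ with the following properties. It preserves the degrees in the nodes of $\{0\}\cup J_+$, and commutes with left and right multiplication by $e_j$ for $j\in J_+$. It multiplies the form by an element of $1+q\Z[[q]]$. It commutes with the bar involutions and identifies the integral forms.
\end{prp}

\begin{proof}
\emph{Step 1: Hecke actions.} Let $h$ and $\wt h$ be the braidings on $W\ot W$ and $\wt W\ot\wt W$. By (L4), for $b>a$,
\begin{align*}
h(w_a\ot w_a)&=-w_a\ot w_a,&h(w_b\ot w_a)&=-q^{-d}w_a\ot w_b,\\
\wt h(\wt w_a\ot\wt w_a)&=q^{-2d}\wt w_a\ot\wt w_a,&\wt h(\wt w_b\ot\wt w_a)&=q^{-d}\wt w_a\ot\wt w_b .
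\end{align*}
Both are multiples of the $R$-matrix of the vector representation \cite{Ji}, and both satisfy $(h+1)(h-q^{-2d})=0$. So the Hecke algebra $H$ of $S_k$ with this quadratic relation acts on both $W^{\ot k}$ and $\wt W^{\ot k}$. Its generators $h_a$ are self-adjoint.

Let $\wt X$ be the span of the rearrangements of $\wt x=\wt w_k\ot\cdots\ot\wt w_1$. It is the free $H$-module on $\wt x$, with orthonormal basis $\wt x_\sigma=q^{d\ell(\sigma)}h_\sigma\wt x$ for $\sigma\in S_k$. The module $X_\mu$ is induced from the character $h_a\mapsto-1$ of the Hecke algebra of the stabilizer $S_\mu$ of $x_\mu$. Let $\varphi\colon\wt X\to X_\mu$ be the $H$-linear surjection with $\varphi(\wt x)=x_\mu$. Then
\[
\ker\varphi=\sum_{a\in Z(\mu)}H(h_{k-a}+1)\wt x .
\]
Let $\wt x^a$ be obtained from $\wt x$ by replacing $\wt w_{a+1}$ with $\wt w_a$. It generates its weight space over $H$, and $F_{\bar a}\wt x^a=q^d(h_{k-a}+1)\wt x$. Therefore
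\begin{equation}\label{E:kerp}
\ker\varphi=\wt X\cap\sum_{a\in Z(\mu)}F_{\bar a}\wt W^{\ot k}.
\end{equation}

\emph{Step 2: the isomorphism and the forms.} The adjoint $\varphi^*$ is $H$-linear, and
\[
\varphi^*x_\mu=\sum_{\sigma\in S_\mu}(-q^d)^{\ell(\sigma)}\wt x_\sigma.
\]
Hence $\varphi\varphi^*$ is the scalar $\gamma=\sum_{\sigma\in S_\mu}q^{2d\ell(\sigma)}\in1+q\Z[q]$. So $\wt X=\ker\varphi\oplus\varphi^*X_\mu$ is an orthogonal sum of $H$-modules. On the second summand $\varphi$ is an isomorphism which multiplies $\ang{\cdot,\cdot}$ by $\gamma$.

On a given color word, each $c_a$ acts in one of two ways. If both letters are $0$, it acts by a generator of $H$. Otherwise it exchanges the two letters $i,i'$ and multiplies by $q^{-(\af_i,\af_{i'})}$. This description is the same for the two data. Hence $\wt\Sym$ preserves both summands of $\wt X\ot\F_k$, and $\varphi\ot1$ intertwines $\wt\Sym$ with $\Sym$.

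By Proposition~\ref{P:model}, the images of $\wt X\ot\F_k$ and $\wt U^1$ in $\wt N$ coincide. By \eqref{E:kerp}, so do the images of $\ker\varphi\ot\F_k$ and $Y_\mu$. The orthogonal complement of the second image in the first is the image of $\varphi^*X_\mu\ot\F_k$. Thus $\varphi\ot1$ induces an isomorphism $\wt U^1/Y_\mu\cong N_\mu$. It multiplies the form by $\gamma$ times a power of $\wt\kappa_{\bar a}=(1-q^{2d})^{-1}$. Left and right multiplication by $e_j$ add the letter $j$ at one end of the color word, so they commute with $\varphi\ot1$.

\emph{Step 3: bar involutions.} The involution $\psi$ acts on $W^{\ot k}\ot\F_k$ through the first factor and fixes the words. It fixes $x_\mu$. Indeed, for $\beta\neq0$ the operator $\Theta_\beta$ kills $x\ot w_a$ whenever $x$ involves only $w_b$ with $b\ge a$. It also satisfies $\psi h_a=h_a^{-1}\psi$, because the eigenspaces of $h$ are the isotypic components of $W\ot W$, and bar inverts the eigenvalues. The same statements hold for $\wt W$ and $\wt x$. Hence $\varphi\psi=\psi\varphi$.

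\emph{Step 4: integral forms.} Let $\wt X_\A$ and $X_{\mu,\A}$ be the $\A$-spans of the pure tensors of basis vectors. Then $\varphi(\wt X_\A)=X_{\mu,\A}$. Let $\F_{k,\A}$ be spanned by the products of letters $0$ and divided powers of letters from $J_+$. By definition, $N_\A\cap N_\mu$ is the image of $X_{\mu,\A}\ot\F_{k,\A}$. It remains to prove that $\wt T_\A\cap(\wt X\ot\F_k)$ has the same image in $\wt N$ as its submodule $\wt X_\A\ot\F_{k,\A}$.

The first of these is spanned by products of homogeneous generators of $\wt T_\A$ in which no $\wt w_a$ is repeated. The only generators needing attention are those in $\wt\UU_\A^-\wt w_1^{\ot r}/[r]_0!$. The weight spaces of $\wt\UU\wt w_1^{\ot r}$ are one-dimensional, so such a generator is an $\A$-multiple of
\[
y=\frac1{[r]_0!}\sum_{\sigma\in S_r}q^{d\ell(\sigma)}\,\wt w_{a_{\sigma(1)}}\ot\cdots\ot\wt w_{a_{\sigma(r)}},\qquad a_1<\dots<a_r .
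\]
For $b>a$, the vector $\wt w_b\ot\wt w_a-q^d\wt w_a\ot\wt w_b$ is killed by $1+\wt h$. By \eqref{E:ker}, we may therefore replace $y$ in any product by
\[
\frac{\sum_\sigma q^{2d\ell(\sigma)}}{[r]_0!}\,\wt w_{a_1}\ot\cdots\ot\wt w_{a_r}=q^{dr(r-1)/2}\,\wt w_{a_1}\ot\cdots\ot\wt w_{a_r}
\]
without changing the image in $\wt N$. This proves the claim.
\end{proof}

\subsection{The Basis}
Let $\B(N)$ consist of the nonzero images of Lusztig's basis elements under the maps $\wt U^1\to N_\mu$, for all $\mu\neq0$, together with Lusztig's basis of $\ff_{J_+}$. The following theorem contains Theorem~B.

\begin{thm}\label{T:standard}
The set $\B(N)$ is a bar-invariant almost orthonormal $\A$-basis of $N_\A$, and it is the only one up to signs. Its $q^{-1}$-lift $\B$ is a bar-invariant $\A$-basis of $U_\A$ with the following properties.
\begin{enumerate}
\item $\B$ is adapted to $U_qe_j^r$ for all $j\in J_+\cup J_-$, and to $e_j^rU_q$ for all $j\in J_+$.
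\item $\B$ descends to every $K(\lambda)$.
\item For each of the subdiagrams $J_+\cup\{0\}$ and $J_-\cup\{0\}$, the elements of $\B$ in the corresponding subalgebra form its canonical basis, up to signs.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence follows from (L1), Lemma~\ref{L:ao} and Proposition~\ref{P:dual}. By (L1) and Proposition~\ref{P:dual}, $\B(N)$ is also adapted to $Ne_j^r$ and $e_j^rN$ for $j\in J_+$.

Under Proposition~\ref{P:model}, $U_qe_j^r=\ff_Je_j^r\ot N$ for $j\in J_-$. For $j\in J_+$, the map $x\ot t\mapsto x\ot\eta_j\ot t$ commutes with every $L_i$, so it is right multiplication by $e_j$. Hence $U_qe_j^r=\ff_J\ot Ne_j^r$ and $e_j^rU_q=\ff_J\ot e_j^rN$. All these subspaces are bar-stable, so Lemma~\ref{L:lift} gives (1). Then (2) follows from \eqref{E:Kac}.

In degrees supported on $J_+\cup\{0\}$ we have $U_q=N$ and $(\cdot,\cdot)_J=(\cdot,\cdot)$, so $\B$ is canonical there. For $J_-\cup\{0\}$ the inequalities \eqref{E:signs} are reversed. By \S\ref{SS:exist} with $q$ and $q^{-1}$ exchanged, its canonical basis is the $q^{-1}$-lift of a bar-invariant $\A$-basis of $N_\A$ in the relevant degrees. The weight spaces of $N$ in these degrees are quotients of the cyclic $H$-modules $X_\mu$. By \eqref{E:ker}, the images of all $h_a-q^{-2d}$ vanish in them, so they have dimension at most one. A bar-invariant $\A$-basis of them is therefore unique up to signs. This proves (3).
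\end{proof}

\section{The $\gl(m|n)$ Case}\label{S:gl}

In this section $\Pi$ is the standard simple system of $\gl(m|n)$, with $\af_1=\epsilon_{m-1}-\epsilon_m$, $\af_0=\epsilon_m-\delta_1$ and $\af_{\bar1}=\delta_1-\delta_2$. By Theorem~\ref{T:standard}, $\B$ descends to all Kac modules.

\subsection{Polynomial Modules}
The simple polynomial modules $L(\lambda)$ are labelled by partitions with $\lambda_{m+1}\le n$. Their characters are the hook Schur functions $\sum_\zeta s_\zeta(x)s_{\lambda'/\zeta'}(y)$, where $x_a=e^{\epsilon_a}$ and $y_b=e^{\delta_b}$ \cite{BKK,CW}.

\begin{prp}
If $\lambda$ has at most $m$ parts, then $\B$ descends to $L(\lambda)$.
\end{prp}

\begin{proof}
The highest weight is $\sum_a\lambda_a\epsilon_a$. So $K(\lambda)$ is a quotient of $N$, with character
\[
s_\lambda(x)\sum_\rho s_\rho(x^{-1})s_{\rho'}(y).
\]
For a partition $\zeta$, the multiplicity of $s_\zeta(x)$ in $s_\lambda(x)s_\rho(x^{-1})$ is the Littlewood--Richardson coefficient $c^\lambda_{\zeta\rho}$. Thus the polynomial $\gl(m)$-constituents of $K(\lambda)$ have the same total character as $L(\lambda)$. The kernel of $K(\lambda)\to L(\lambda)$ is therefore the sum of the other constituents, namely those whose highest weight has negative $\epsilon_m$-coefficient. Hence the kernel of $N\to L(\lambda)$ is
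\begin{equation}\label{E:polyker}
\sum_{j\in J_+}Ne_j^{\ang{\lambda,\af_j^\vee}+1}+\ff_{J_+}N^{<},
\end{equation}
where $N^<$ is the sum of the weight spaces of degree $\nu$ such that $\lambda-\nu$ has negative $\epsilon_m$-coefficient.

The same argument applies to the companion $\gl(m+k)$, with $s_\rho(y)$ in place of $s_{\rho'}(y)$. It shows that \eqref{E:polyker}, with $\wt N$ in place of $N$, is the kernel of the map from $\wt N$ to the simple $\gl(m+k)$-module of highest weight $\lambda$. By (L1), the image of Lusztig's basis is adapted to this kernel. By Proposition~\ref{P:dual}, $\B(N)$ is then adapted to \eqref{E:polyker} in each $N_\mu$. Since $\B$ descends to the basis $\B(N)$ of $N$, the result follows.
\end{proof}

\subsection{Two Obstructions}
Theorem~\ref{T:standard}(1) is not symmetric in $J_+$ and $J_-$, and the last proposition omits some polynomial modules. Neither restriction can be removed by choosing another basis.

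\begin{prp}
Let $n\ge2$.
\begin{enumerate}
\item If $m\ge2$, no $\A$-basis of $U_\A$ is adapted to all of $e_1U_q$, $U_qe_1$, $e_{\bar1}U_q$ and $U_qe_{\bar1}$.
\item No basis of $U_q$ descends to all simple polynomial modules.
\end{enumerate}
\end{prp}

\begin{proof}
(1) In degree $\af_1+2\af_0+\af_{\bar1}$, the module $U_\A$ is spanned by $z=e_0e_1e_{\bar1}e_0$ and
\[
z_1=e_1e_0e_{\bar1}e_0,\quad z_2=e_0e_{\bar1}e_0e_1,\quad z_3=e_{\bar1}e_0e_1e_0,\quad z_4=e_0e_1e_0e_{\bar1}.
\]
By the defining relations \cite[Proposition 2.7, Theorem 2.8]{CHW}, the only linear relation among them is
\[
z_1+z_2+z_3+z_4=(q+q^{-1})z .
\]
In this degree the four ideals are the lines through $z_1,\dots,z_4$, and each line meets $U_\A$ in $\A z_a$. An adapted $\A$-basis would thus consist of $\A$-multiples of the $z_a$. But $z$ is not in their $\A$-span.

(2) This is a variant of \cite[Lemma 8.6]{CHW}. For $s\ge1$, the module $L(1^{m+s})$ has highest weight $\lambda=\epsilon_1+\dots+\epsilon_m+s\delta_1$. Its weights $\lambda-\af_0$ and $\lambda-\af_0-\af_{\bar1}$ have multiplicity one. The weight space of $U_q$ of degree $\af_0+\af_{\bar1}$ is two-dimensional, so the annihilator of the highest weight vector meets it in a line. Applying the raising operator of the node $\bar1$ shows that this line is spanned by
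\[
[s+1]_{\bar1}\,e_0e_{\bar1}-[s]_{\bar1}\,e_{\bar1}e_0 .
\]
These lines are pairwise distinct, and a basis is adapted to at most two of them.
\end{proof}

\end{document}
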